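\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm}
\usepackage{fullpage}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theorem*}{Theorem}

\DeclareMathOperator{\fpmod}{mod}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\hocolim}{\underrightarrow{\operatorname{hocolim}}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}
\title{Lifting and restricting t-structures via reduced products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marks and Zvonareva showed that, for a coherent ring $A$, the intermediate t-structures in $D^b(\fpmod(A))$ correspond bijectively to certain compactly generated t-structures in $D(\Mod(A))$ with a locally coherent Grothendieck heart. We give a short and self-contained proof of this theorem, including the description of the lifted t-structures by directed homotopy colimits and the criteria for restriction. The key step computes direct limits in the heart by means of reduced products. It removes the need to lift diagrams from the derived category to the category of complexes.
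\end{abstract}
\maketitle

\section{Introduction}

Many t-structures of interest in representation theory, such as those attached to torsion pairs or to stability conditions, live in the bounded derived category of finitely presented modules. On the other hand, t-structures are much easier to construct in the unbounded derived category of all modules, where their hearts are often Grothendieck categories. It is therefore useful to be able to move between the two settings. For torsion pairs in module categories, this goes back to Crawley-Boevey \cite[Section 4.4]{CB}. For t-structures, Marks and Zvonareva \cite{MZ} obtained the following result.

\begin{theorem*}[see Corollary \ref{bijection}]
Let $A$ be a right coherent ring. Closing aisle and coaisle under directed homotopy colimits defines a bijection, inverse to restriction, between
\begin{enumerate}
\item the intermediate t-structures in $D^b(\fpmod(A))$;
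\item those intermediate, compactly generated t-structures in $D(\Mod(A))$ for which the heart $\bH$ is a locally coherent Grothendieck category having $\bH\cap D^b(\fpmod(A))$ as its subcategory of finitely presented objects.
\end{enumerate}
An intermediate t-structure in $D(\Mod(A))$ belongs to $(2)$ if and only if it is homotopically smashing and restricts to $D^b(\fpmod(A))$.
\end{theorem*}

The difficulty lies in the heart. A direct system in $\bH$ commutes only in the derived category, so its direct limit cannot be read off from the complexes involved. The proof in \cite{MZ} handles this with two results on derivators: t-structures lift to coherent diagrams, and direct systems in the heart come from coherent diagrams whose homotopy colimits compute their direct limits \cite[Theorem A and Corollary 5.8]{SSV}. It then takes the Grothendieck property from cosilting theory \cite[Corollary 4.10]{AMV} and the finitely presented objects from \cite[Proposition 4.5]{Sa}. Alternatively, one can appeal to the general theorem of Saor\'in and \v{S}\v{t}ov\'\i\v{c}ek that compactly generated t-structures have locally finitely presented Grothendieck hearts. It is proved via functor categories in \cite[Theorem 8.31]{SSt}, and again in \cite[Section 3]{CNS}. One can also work with ind-completions of stable $\infty$-categories, as in \cite[Appendix C]{Lu}.

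In this paper, we prove the theorem without any of these results. Apart from the basic properties of t-structures and four textbook facts about complexes, we need two short lemmas (see Section \ref{lifting}). The first one constructs a compactly generated t-structure by the small object argument, as in \cite{AJS,KN,SS}, and observes that the resulting truncations commute with direct limits of complexes. The second one is the main point. Given a direct system $(M_i)$ in the heart with direct limit $M$, we form the reduced product
$$E=\hocolim_i\prod_{j\geq i}M_j.$$
Its transition maps are projections, so they commute strictly, whatever the original system is. The universal property of $M$ provides a morphism $M\longrightarrow E$, and this morphism alone shows that maps from a compact object commute with the direct limit. The asserted properties of the heart are then formal. They also give a quick proof of the criteria for restriction (see Section \ref{restricting}).

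The embedding of a direct limit into a reduced product is a classical device in the model theory of modules (see \cite[Section 3.3]{P}), and Laking \cite{L} used reduced products in derivators to study purity and homotopically smashing t-structures. The statement of our second lemma is known from \cite{SSV}; our contribution is its direct proof. We keep the overall plan of \cite{MZ} and repeat the elementary steps that we take from there, with attribution. In this way, we recover \cite[Lemma 3.1, Theorems 3.2 and 4.1, and Corollary 4.2]{MZ} in full.

\section{Preliminaries}

\subsection{Notation.}
We fix a right coherent ring $A$. We write $C(A)$ for the category of complexes of right $A$-modules and $D(A)$ for its derived category. The category $D^b(A)=D^b(\fpmod(A))$ is identified with the thick subcategory of $D(A)$ formed by the complexes with bounded and finitely presented cohomology. A complex is {\bf perfect} if it is bounded and its terms are finitely generated projective. Up to isomorphism, the perfect complexes are the compact objects of $D(A)$.

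Subcategories are full and closed under isomorphisms. Unless indicated otherwise, $\Hom$ and the orthogonal classes $\mathcal{C}^\perp=\{Z\mid\Hom(\mathcal{C},Z)=0\}$ and ${}^\perp\mathcal{C}=\{Z\mid\Hom(Z,\mathcal{C})=0\}$ are taken in $D(A)$.

An object $M$ of a cocomplete abelian category is {\bf finitely presented} if $\Hom(M,-)$ preserves direct limits. A Grothendieck category is {\bf locally coherent} if it is generated by a set of finitely presented objects and the finitely presented objects are closed under kernels and cokernels.

\subsection{t-structures.}
A {\bf t-structure} \cite{BBD} in a triangulated category is a pair of subcategories $(\bX,\bY)$ such that $\Hom(\bX,\bY)=0$, $\bX[1]\subseteq\bX$, $\bY[-1]\subseteq\bY$, and each object $Z$ fits into a triangle
$$\tau_\bX Z\longrightarrow Z\longrightarrow\tau^\bY Z\longrightarrow\tau_\bX Z[1]$$
with $\tau_\bX Z\in\bX$ and $\tau^\bY Z\in\bY$. The {\bf aisle} $\bX$ and the {\bf coaisle} $\bY$ are each other's orthogonal classes, and $\tau_\bX$ and $\tau^\bY$ are right and left adjoint to the respective inclusions. The {\bf heart} $\bH=\bX\cap\bY[1]$ is abelian. Writing $H^0=\tau^{\bY[1]}\tau_\bX$, a morphism in $\bH$ with cone $C$ has kernel $H^0(C[-1])$ and cokernel $H^0(C)$. For $M\in\bH$, $X\in\bX$ and $N\in\bY[1]$, we have natural isomorphisms
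\begin{equation}\label{adj}
\Hom(H^0(X),M)\cong\Hom(X,M)\quad\text{and}\quad\Hom(M,H^0(N))\cong\Hom(M,N).
\end{equation}
The heart of a t-structure in $D(A)$ is cocomplete, with coproducts $H^0(\bigoplus_i M_i)$.

We denote the shifts of the standard t-structure by $(D(A)^{\leq n},D(A)^{\geq n+1})$. A t-structure $(\bX,\bY)$ in $D(A)$ is {\bf intermediate} if $D(A)^{\leq m}\subseteq\bX\subseteq D(A)^{\leq n}$, that is $D(A)^{\geq n+1}\subseteq\bY\subseteq D(A)^{\geq m+1}$, for some integers $m$ and $n$. The same definition applies in $D^b(A)$. We say that $(\bX,\bY)$ is {\bf compactly generated} if $\bY=\cS^\perp$ for a set $\cS$ of perfect complexes. It {\bf restricts} to $D^b(A)$ if $(\bX\cap D^b(A),\bY\cap D^b(A))$ is a t-structure in $D^b(A)$. This happens precisely when $\tau_\bX$, or equivalently $\tau^\bY$, preserves $D^b(A)$.

\subsection{Homotopy colimits.}
Direct limits of modules are exact, so the {\bf directed homotopy colimit} $\hocolim_i Z_i$ of a direct system in $C(A)$ is simply its direct limit in $C(A)$. We reserve the symbol $\varinjlim$ for direct limits in a heart or of abelian groups. For $\mathcal{C}\subseteq D(A)$, the subcategory $\hocolim(\mathcal{C})$ consists of the objects isomorphic to $\hocolim_i Z_i$ for a direct system in $C(A)$ with all $Z_i\in\mathcal{C}$. We use the following facts.

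\begin{itemize}
\item[(F1)] Products and coproducts of complexes are also products and coproducts in $D(A)$.
\item[(F2)] If $S$ is perfect, then $\Hom_{C(A)}(S,-)$ and $\Hom(S,-)$ take direct limits in $C(A)$ to direct limits of abelian groups.
\item[(F3)] Each complex is a direct limit in $C(A)$ of bounded complexes of finitely presented modules.
\item[(F4)] For $Z\in D^b(A)$ and $m\in\mathbb{Z}$, there is a triangle $W\longrightarrow S\longrightarrow Z\longrightarrow W[1]$ with $S$ perfect and $W\in D^b(A)^{\leq m}$. In particular, $\Hom(Z,-)\cong\Hom(S,-)$ on $D(A)^{\geq m+1}$.
\end{itemize}

Fact (F3) holds because the shifts of the complex $A\overset{1}{\longrightarrow}A$ are finitely presented generators of $C(A)$. For (F4), resolve $Z$ by a right bounded complex of finitely generated projective modules, and let $S$ be its part in degrees $\geq m$.

A t-structure $(\bX,\bY)$ in $D(A)$ is {\bf homotopically smashing} if $\hocolim(\bY)=\bY$. By (F2), this holds for all compactly generated t-structures.

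\section{Lifting t-structures via reduced products}\label{lifting}

We start by realising truncations on the level of complexes. The functors in the next lemma need not be additive.

\begin{lemma}\label{truncation}
Let $\cS$ be a set of perfect complexes with $\cS[1]\subseteq\cS$. Then $(\bX,\bY)=({}^\perp(\cS^\perp),\cS^\perp)$ is a t-structure in $D(A)$. For each $T\in\{\tau_\bX,\tau^\bY,H^0\}$, there is a functor $\widetilde{T}\colon C(A)\longrightarrow C(A)$ that preserves direct limits and satisfies $\widetilde{T}Z\cong TZ$ in $D(A)$ for all complexes $Z$.
\end{lemma}

\begin{proof}
For a complex $Z$, put
$$PZ=\bigoplus_{S\in\cS}S^{(\Hom_{C(A)}(S,Z))},$$
and let $\Phi Z$ be the mapping cone of the evaluation map $PZ\longrightarrow Z$. Let $LZ$ be the union of the chain $Z\subseteq\Phi Z\subseteq\Phi^2Z\subseteq\cdots$, and put $\Gamma Z=(LZ/Z)[-1]$. These constructions are functorial in $C(A)$. By (F2), the functor $P$ preserves direct limits, and hence so do $\Phi$, $L$ and $\Gamma$.

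A chain map from $S\in\cS$ to $LZ$ factors through some $\Phi^nZ$ and becomes null-homotopic in $\Phi^{n+1}Z$. Thus, $LZ\in\bY$. The class $\bX$ contains $\cS$ and is closed under coproducts, extensions and positive shifts. The subcomplexes $Q_n=(\Phi^nZ/Z)[-1]$ of $\Gamma Z$ satisfy $Q_0=0$ and $Q_{n+1}/Q_n\cong P\Phi^nZ$, so they lie in $\bX$. The exact sequence
$$0\longrightarrow\bigoplus_nQ_n\longrightarrow\bigoplus_nQ_n\longrightarrow\Gamma Z\longrightarrow 0$$
for their union gives $\Gamma Z\in\bX$. The triangle $\Gamma Z\longrightarrow Z\longrightarrow LZ\longrightarrow\Gamma Z[1]$ now shows that $(\bX,\bY)$ is a t-structure. The required functors are $\Gamma$, $L$ and $Z\mapsto L((\Gamma Z)[-1])[1]$.
\end{proof}

Next, we turn to direct limits in the heart.

\begin{lemma}\label{key}
Let $\bH$ be the heart of a homotopically smashing t-structure $(\bX,\bY)$ in $D(A)$.
\begin{enumerate}
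\item For every perfect complex $S$, the functor $\Hom(S,-)$ preserves direct limits in $\bH$.
\item If all terms of a direct system in $C(A)$ lie in $\bH$, then its homotopy colimit is its direct limit in $\bH$.
\item If $(\bX,\bY)$ is intermediate and $Z\in\bX\cap D^b(A)$, then $H^0(Z)$ is finitely presented in $\bH$.
\end{enumerate}
\end{lemma}

\begin{proof}
$(1)$: Let $(f_{ji}\colon M_i\longrightarrow M_j)_{i\leq j}$ be a direct system in $\bH$, with direct limit $M$ and canonical morphisms $\iota_i\colon M_i\longrightarrow M$. By \eqref{adj}, we have
\begin{equation}\label{univ}
\Hom(M,N)\cong\varprojlim\nolimits_i\Hom(M_i,N)\quad\text{for all }N\in\bY[1].
\end{equation}
Replacing each $M_i$ by a quasi-isomorphic complex, we may assume that the $\iota_i$ are chain maps. The $f_{ji}$ remain morphisms in $D(A)$. Consider the reduced products
$$E=\hocolim_i\prod_{j\geq i}M_j\quad\text{and}\quad E'=\hocolim_i\prod_{j\geq i}M,$$
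whose transition maps are the projections. Both lie in $\bY[1]$, since this class is closed under products and directed homotopy colimits. The $\iota_j$ induce a chain map $p\colon E\longrightarrow E'$, and the diagonals induce a chain map $\delta\colon M\longrightarrow E'$.

Using (F1), let $u_i\colon M_i\longrightarrow\prod_{j\geq i}M_j\longrightarrow E$ be the morphism in $D(A)$ with components $(f_{ji})_{j\geq i}$. For $i\leq k\leq j$ we have $f_{jk}f_{ki}=f_{ji}$, so $u_kf_{ki}=u_i$. By \eqref{univ}, there is a morphism $u\colon M\longrightarrow E$ with $u\iota_i=u_i$ for all $i$. Moreover, $\iota_jf_{ji}=\iota_i$ gives $pu\iota_i=\delta\iota_i$ for all $i$. Applying \eqref{univ} again, we get $pu=\delta$.

By (F1) and (F2), a morphism $S\longrightarrow E$ is given by a family $(x_j\colon S\longrightarrow M_j)_{j\geq i}$, and two families give the same morphism if and only if they agree for all large $j$. The same description applies to $E'$. It follows that the canonical map
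$$\varinjlim\nolimits_i\Hom(S,M_i)\longrightarrow\Hom(S,M)$$
is bijective. Indeed, if $x\colon S\longrightarrow M_i$ satisfies $\iota_ix=0$, then $u_ix=0$, which means that $f_{ji}x=0$ for large $j$. If $y\colon S\longrightarrow M$ is arbitrary and $uy$ is given by $(x_j)$, then $puy=\delta y$ means that $\iota_jx_j=y$ for large $j$.

$(2)$: Let $(M_i)$ be such a system, with direct limit $M$ in $\bH$. As $\hocolim_iM_i$ lies in $\bY[1]$, \eqref{univ} provides a morphism $M\longrightarrow\hocolim_iM_i$ compatible with the morphisms from the $M_i$. By $(1)$ and (F2), it becomes bijective under $\Hom(A[k],-)$ for all $k\in\mathbb{Z}$. So it is an isomorphism.

$(3)$: Since $\bH\subseteq D(A)^{\geq m}$ for some $m$, \eqref{adj} and (F4) give a perfect complex $S$ with $\Hom(H^0(Z),-)\cong\Hom(Z,-)\cong\Hom(S,-)$ on $\bH$. Now apply $(1)$.
\end{proof}

We can now lift t-structures. Part $(1)$ of the next theorem is proved as in \cite[Lemma 3.1]{MZ}, and the use of (F3) in part $(2)$ also follows \cite{MZ}.

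\begin{theorem}\label{thm lifting}
Given an intermediate t-structure $(\cX,\cY)$ in $D^b(A)$ with heart $\cH$, put $(\bX,\bY)=({}^\perp(\cX^\perp),\cX^\perp)$ and $\bH=\bX\cap\bY[1]$.
\begin{enumerate}
\item The pair $(\bX,\bY)$ is an intermediate, compactly generated t-structure in $D(A)$, and it restricts to $(\cX,\cY)$.
\item We have $\bX=\hocolim(\cX)$, $\bY=\hocolim(\cY)$ and $\bH=\hocolim(\cH)$.
\item The heart $\bH$ is a locally coherent Grothendieck category, and its subcategory of finitely presented objects is $\cH=\bH\cap D^b(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)$: Suppose that $D^b(A)^{\leq m}\subseteq\cX\subseteq D^b(A)^{\leq n}$. Choose a set $\cS$ with $\cS[1]\subseteq\cS$ that represents the perfect complexes in $\cX$ up to isomorphism. As $A[k]\in\cX$ for $k\geq-m$, we have $\cS^\perp\subseteq D(A)^{\geq m+1}$. For $Z\in\cX$, the complex $S$ in (F4) is an extension of $Z$ by $W\in\cX$, so it lies in $\cX$. Hence, $\Hom(Z,N)\cong\Hom(S,N)=0$ for all $N\in\cS^\perp$, and therefore $\cS^\perp=\cX^\perp$. By Lemma \ref{truncation}, $(\bX,\bY)$ is a compactly generated t-structure. It is intermediate because $D(A)^{\geq n+1}\subseteq\bY\subseteq D(A)^{\geq m+1}$. Finally, $\cX\subseteq\bX$ and $\cY\subseteq\bY$, so the two t-structures have the same truncations on $D^b(A)$.

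$(2)$: Write a complex $Z$ as $\hocolim_iZ_i$ with $Z_i\in D^b(A)$, using (F3). For each $T\in\{\tau_\bX,\tau^\bY,H^0\}$, Lemma \ref{truncation} yields
$$TZ\cong\hocolim_i\widetilde{T}Z_i.$$
By $(1)$, the complexes $\widetilde{T}Z_i$ lie in $\cX$, $\cY$ or $\cH$, respectively. This proves the three inclusions from left to right. Conversely, $\bX$ and $\bY$ consist of the complexes $Z$ for which $\widetilde{T}Z$ is acyclic, where $T=\tau^\bY$ and $T=\tau_\bX$, respectively. So these classes are closed under directed homotopy colimits, and then so is $\bH$.

$(3)$: The objects of $\cH=\bH\cap D^b(A)$ are finitely presented in $\bH$ by Lemma \ref{key}(3). By $(2)$ and Lemma \ref{key}(2), each object of $\bH$ is a direct limit in $\bH$ of objects from $\cH$. Thus, the skeletally small subcategory $\cH$ generates $\bH$. Moreover, a finitely presented object is a direct summand of a term of such a direct limit, so it lies in $\cH$.

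Given a direct system of monomorphisms $N_i\longrightarrow M_i$ in $\bH$, the induced map
$$\Hom(G,\varinjlim N_i)\longrightarrow\Hom(G,\varinjlim M_i)$$
is injective for all $G\in\cH$, being a direct limit of injective maps. As $\cH$ generates, $\varinjlim N_i\longrightarrow\varinjlim M_i$ is a monomorphism. Hence, direct limits are exact and $\bH$ is a Grothendieck category. Finally, $\cH$ is closed under kernels and cokernels in $\bH$, since cones, shifts and $H^0$ preserve $D^b(A)$.
\end{proof}

We call $(\bX,\bY)$ the {\bf lift} of $(\cX,\cY)$. It remains to recognise the lifts among the t-structures in $D(A)$.

\section{Restricting t-structures}\label{restricting}

The equivalence of $(1)$, $(3)$ and $(4)$ below is \cite[Theorem 4.1]{MZ}, and we take the arguments for $(1)\Rightarrow(2)$ and $(3)\Rightarrow(1)$ from there. The additional condition $(5)$ shortens the passage from the heart to the whole t-structure.

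\begin{theorem}\label{thm rest}
For an intermediate, homotopically smashing t-structure $(\bX,\bY)$ in $D(A)$ with heart $\bH$, the following conditions are equivalent.
\begin{enumerate}
\item $(\bX,\bY)$ restricts to $D^b(A)$;
\item $(\bX,\bY)$ is the lift of an intermediate t-structure in $D^b(A)$;
\item $\bY=\hocolim(\bY\cap D^b(A))$;
\item $\bH=\hocolim(\bH\cap D^b(A))$;
\item every finitely presented object of $\bH$ lies in $D^b(A)$.
\end{enumerate}
\end{theorem}

\begin{proof}
$(1)\Rightarrow(2)$: The restriction $(\cX,\cY)$ is intermediate, and Theorem \ref{thm lifting}(2) gives
$$\bY\subseteq\cX^\perp=\hocolim(\cY)\subseteq\bY.$$
So $(\bX,\bY)$ has the same coaisle as the lift of $(\cX,\cY)$.

$(2)\Rightarrow(3),(4)$: This is Theorem \ref{thm lifting}(2).

$(3)\Rightarrow(1)$: Let $Z\in D^b(A)$, and write $\tau^\bY Z\cong\hocolim_iY_i$ with $Y_i\in\bY\cap D^b(A)$. Since $\bY\subseteq D(A)^{\geq m+1}$ for some $m$, (F4) and (F2) show that the unit $Z\longrightarrow\tau^\bY Z$ factors through some $Y_i$. By adjunction, so does the identity of $\tau^\bY Z$. Hence, $\tau^\bY Z\in D^b(A)$.

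$(4)\Rightarrow(5)$: By Lemma \ref{key}(2), a finitely presented object of $\bH$ is a direct limit in $\bH$ of objects from $\bH\cap D^b(A)$. It is therefore a direct summand of one of them.

$(5)\Rightarrow(1)$: Each $Z\in D^b(A)$ lies in $\bX[-k]$ for some $k\geq0$. We show by induction on $k$ that $\tau_\bX Z\in D^b(A)$, the case $k=0$ being clear. For $k>0$, put $M=H^0(Z[k])$ and consider the truncation triangle
$$Z'\longrightarrow Z\longrightarrow M[-k]\longrightarrow Z'[1]$$
with $Z'\in\bX[1-k]$. By Lemma \ref{key}(3), the object $M$ is finitely presented in $\bH$. So $M$, and hence $Z'$, lies in $D^b(A)$. Since $M[-k]$ and $M[-k-1]$ belong to $\bY$, we have $\tau_\bX Z\cong\tau_\bX Z'$, and the induction hypothesis applies to $Z'$.
\end{proof}

The theorem from the introduction follows at once.

\begin{corollary}\label{bijection}
The assignment $(\cX,\cY)\mapsto(\hocolim(\cX),\hocolim(\cY))$ and restriction are mutually inverse bijections between
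\begin{enumerate}
\item the intermediate t-structures in $D^b(A)$;
\item those intermediate, compactly generated t-structures in $D(A)$ for which the heart $\bH$ is a locally coherent Grothendieck category having $\bH\cap D^b(A)$ as its subcategory of finitely presented objects.
\end{enumerate}
An intermediate t-structure in $D(A)$ belongs to $(2)$ if and only if it is homotopically smashing and restricts to $D^b(A)$.
\end{corollary}

\begin{proof}
By Theorem \ref{thm lifting}, the assignment takes a t-structure in $(1)$ to its lift, which belongs to $(2)$ and restricts to the given t-structure. Conversely, a t-structure in $(2)$ is homotopically smashing and satisfies condition $(5)$ of Theorem \ref{thm rest}, so it is a lift. This proves the bijection. The last assertion follows from the equivalence of the first two conditions in Theorem \ref{thm rest}.
\end{proof}

\begin{thebibliography}{99}
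\bibitem{AJS} L. Alonso Tarr\'io, A. Jerem\'ias L\'opez, M.J. Souto Salorio, {\em Construction of t-structures and equivalences of derived categories}, Trans. Amer. Math. Soc. 355 (2003), 2523--2543.
\bibitem{AMV} L. Angeleri H\"ugel, F. Marks, J. Vit\'oria, {\em Torsion pairs in silting theory}, Pacific J. Math. 291 (2017), 257--278.
\bibitem{BBD} A. Beilinson, J. Bernstein, P. Deligne, {\em Faisceaux pervers}, Ast\'erisque 100, Soc. Math. France, Paris, 1982.
\bibitem{CNS} A. Canonaco, A. Neeman, P. Stellari, {\em The passage among the subcategories of weakly approximable triangulated categories}, with an appendix by C. Haesemeyer, arXiv:2402.04605.
\bibitem{CB} W. Crawley-Boevey, {\em Locally finitely presented additive categories}, Comm. Algebra 22 (1994), 1641--1674.
\bibitem{KN} B. Keller, P. Nicol\'as, {\em Weight structures and simple dg modules for positive dg algebras}, arXiv:1009.5904.
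\bibitem{L} R. Laking, {\em Purity in compactly generated derivators and t-structures with Grothendieck hearts}, Math. Z. 295 (2020), 1615--1641.
\bibitem{Lu} J. Lurie, {\em Spectral Algebraic Geometry}, book manuscript, 2018.
\bibitem{MZ} F. Marks, A. Zvonareva, {\em Lifting and restricting t-structures}, arXiv:2108.00471.
\bibitem{P} M. Prest, {\em Purity, Spectra and Localisation}, Encyclopedia Math. Appl. 121, Cambridge University Press, Cambridge, 2009.
\bibitem{Sa} M. Saor\'in, {\em On locally coherent hearts}, Pacific J. Math. 287 (2017), 199--221.
\bibitem{SS} M. Saor\'in, J. \v{S}\v{t}ov\'\i\v{c}ek, {\em On exact categories and applications to triangulated adjoints and model structures}, Adv. Math. 228 (2011), 968--1007.
\bibitem{SSt} M. Saor\'in, J. \v{S}\v{t}ov\'\i\v{c}ek, {\em t-structures with Grothendieck hearts via functor categories}, arXiv:2003.01401.
\bibitem{SSV} M. Saor\'in, J. \v{S}\v{t}ov\'\i\v{c}ek, S. Virili, {\em t-structures on stable derivators and Grothendieck hearts}, arXiv:1708.07540.
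\end{thebibliography}
\end{document}
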